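\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of quantization for a higher order Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(u_k)$ be a non-compact sequence of solutions of
$$(-\D)^nu_k=Q_ke^{2nu_k}\quad\text{in }\Omega\subset\R^{2n},\qquad
\int_\Omega e^{2nu_k}dx\le C,$$
where $Q_k\to Q_0>0$ locally uniformly. Hyder proved that the total curvature is
quantized away from the zeros of the polyharmonic limit profile. Under further
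assumptions he also found the height of the blow-up and a lower bound for the
volume. We give a short, self-contained proof of all three statements. The main
step compares the logarithmic potential at a point with its value at the nearest
peak. No Harnack inequality, induction over clusters of bubbles, or
classification of entire solutions is needed.
\end{abstract}

\section{Introduction to the problem}

Let $\Omega$ be a bounded domain of $\R^{2n}$, $n\ge2$. This note concerns
sequences $(u_k)\subset C^{2n-1}(\Omega)$ of weak solutions of the prescribed
$Q$-curvature problem
\begin{equation}\label{eq}
(-\D)^nu_k=Q_ke^{2nu_k}\quad\text{in }\Omega,\qquad \int_\Omega e^{2nu_k}dx\le C,
\end{equation}
where
\begin{equation}\label{Q}
Q_k\to Q_0>0\quad\text{in }C^0_{\loc}(\Omega).
\end{equation}
We write $\Lambda_1:=(2n-1)!\,|S^{2n}|$ for the total $Q$-curvature of the round
sphere. The \emph{blow-up set} $S_\infty$ consists of those $x\in\Omega$ for which
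$u_k(x_k)\to\infty$ along some $x_k\to x$, and the \emph{concentration set} is
$$S_1:=\Big\{x\in\Omega:\ \lim_{r\to0^+}\liminf_{k\to\infty}
\int_{B_r(x)}Q_ke^{2nu_k}dy\ge\frac{\Lambda_1}2\Big\}.$$

In the plane the blow-up set is finite (Brezis--Merle \cite{BM}), and each of its
points carries a multiple of $\Lambda_1$ (Li--Shafrir \cite{LS}). Both statements
fail for $n\ge2$. What survives is the following alternative of
Adimurthi--Robert--Struwe and Martinazzi.

\begin{thmx}[\cite{ARS,Mar1}]\label{A}
Assume \eqref{eq}--\eqref{Q}, with $Q_0$ bounded. After passing to a subsequence,
either
\begin{itemize}
\item[i)] $(u_k)$ is bounded in $C^{2n-1,\alpha}_{\loc}(\Omega)$ for
$0\le\alpha<1$, or
\item[ii)] $S_1$ is finite, and there are $\beta_k\to\infty$ and
$\vp\in C^\infty(\Omega\setminus S_1)$, with $\D^n\vp=0$, $\vp\le0$ and
$\vp\not\equiv0$, such that for $0\le\alpha<1$
\begin{equation}\label{conv}
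\frac{u_k}{\beta_k}\to\vp\quad\text{in }C^{2n-1,\alpha}_{\loc}(\Omega_*),\qquad
\Omega_*:=\{x\in\Omega\setminus S_1:\vp(x)<0\}.
\end{equation}
\end{itemize}
\end{thmx}

Theorem \ref{A} only provides the setting. From now on we assume
\eqref{eq}, \eqref{Q} and the statement ii), and $Q_0$ need not be bounded. We
shall see in Lemma \ref{split} that $\vp$ extends smoothly to $\Omega$. As in
\cite{Hy}, $S_\vp$ denotes the zero set of this extension, so that
$\Omega_*=\Omega\setminus(S_1\cup S_\vp)$.

Robert ($n=2$) and Martinazzi (any $n$) recovered quantization by imposing bounds
on the Laplacian.

\begin{thmx}[\cite{Mar2,Rob}]\label{B}
If $\D u_k$ is bounded in $L^1$ on some ball and its negative part is bounded in
$L^1(\Omega)$, then a subsequence of $Q_ke^{2nu_k}dx$ converges weakly in $\Omega$
to a finite sum of Dirac masses with weights in $\Lambda_1\mathbb N$.
\end{thmx}

Hyder showed that no such bound is needed away from $S_\vp$. His theorem, which
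is the main subject of this note, reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{Hy}}]\label{main}
The set $S_\infty\setminus S_\vp$ is finite (possibly empty). Along a subsequence
there are positive integers $N_x$ with
\begin{equation}\label{quant}
Q_ke^{2nu_k}dx\rightharpoonup\sum_{x\in S_\infty\setminus S_\vp}N_x\Lambda_1\delta_x
\quad\text{as measures on }\Omega\setminus S_\vp .
\end{equation}
Let $x_0\in S_\infty\setminus S_\vp$, let $\delta>0$ be small enough, and put
$M_k:=\sup_{B_\delta(x_0)}u_k$. If $(Q_k)$ is bounded in $C^1_{\loc}(\Omega)$, then
\begin{equation}\label{height}
M_k=-\beta_k\big(\vp(x_0)+o(1)\big).
\end{equation}
If $Q_k\equiv1$ and $\nabla^2\vp(x_0)$ is positive definite, there is $c_0>0$ such
that for large $k$
\begin{equation}\label{vol}
\int_{B_\delta(x_0)}e^{2nu_k}dx\ge\Lambda_1+c_0M_ke^{-2M_k}.
\end{equation}
\end{thm}

Quantization can fail on $S_\vp$, see \cite[Section 5]{Hy}. The difficulty in
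\eqref{quant} is to show that no mass is left between the peaks of $u_k$, which
may cluster at many different scales. In \cite{Hy} the peaks are identified by the
classification of entire solutions and grouped at scale $1/\beta_k$, and
Theorem~\ref{B} is applied to each group. Theorem \ref{B} in turn rests on
pointwise estimates for higher derivatives, a Harnack inequality on spheres, a
Green function estimate, and an induction over clusters
\cite[Propositions 7--9]{Mar2}. Such an induction also appears in the recent work
\cite{MMM} on Palais--Smale sequences on surfaces. A second proof in \cite{Hy}
avoids Theorem \ref{B}, but it requires a $C^1$ bound on $Q_k$.

We replace this chain by one pointwise estimate, Lemma \ref{neck}. Its closest
predecessor is \cite[Proposition 4.1]{Rob}, see also \cite[Proposition 8]{Mar2}.
There the mass of a bubble, inserted in a Green representation, bounds the
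infimum of $u_k$ on spheres around that bubble. We use the same source of decay,
but we compare each point directly with its \emph{nearest} peak. All other peaks
then contribute at most a constant, however they are arranged. For
\eqref{height} we test a Pohozaev identity with a single logarithmic vector field,
so the separation estimate \cite[Lemma 3.3]{Hy} is not needed.

The other ingredients are known, and we prove them in the form we need. The
splitting of $u_k$ into a potential and a polyharmonic function comes from
\cite{ARS,BM,Hy,Mar1}, and the selection of peaks from \cite{DR,LS}. Xu \cite{Xu}
computed the mass of entire solutions of the integral equation by a Pohozaev
identity. We write that identity for general test fields, by the symmetrization
familiar from planar mean field equations, see e.g.\ \cite{OS}. The bound
\eqref{beta} below, the treatment of points at distance at least $1/\beta_k$ from
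the peaks, and the use of translations and dilations to detect $\nabla\vp$ and
$\nabla^2\vp$ are ideas of \cite{Hy}.

\medskip

The same tools quickly give the two companion theorems of \cite{Hy} on
\eqref{eq}. (We do not treat the non-local problem also studied there.) Call a
function \emph{spherical} if it has the form $\log\frac{2\mu}{1+\mu^2|x-a|^2}$ with
$\mu>0$ and $a\in\R^{2n}$. Let $S_{sph}$ be the set of $x\in\Omega$ for which there
are $x_k\to x$, $r_k\to0^+$ and $c\in\R$ such that $u_k(x_k+r_k\,\cdot)+\log r_k+c$
converges in $C^{2n-1}_{\loc}(\R^{2n})$ to a spherical function.

\begin{thm}[{\cite[Theorem 1.1]{Hy}}]\label{profile}
The function $\vp$ is smooth and $n$-harmonic in all of $\Omega$. After passing to
a subsequence,
\begin{equation}\label{C1}
\frac{u_k}{\beta_k}\to\vp\quad\text{in }
C^{1,\alpha}_{\loc}(\Omega\setminus S_{sph}),\quad 0\le\alpha<1.
\end{equation}
If $(Q_k)$ is bounded in $C^1_{\loc}(\Omega)$, then
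\begin{equation}\label{crit}
\nabla\vp=0\quad\text{on }S_\infty .
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Hy}}]\label{one}
Suppose that $(Q_k)$ is bounded in $C^1_{\loc}(\Omega)$, that $x_0\in S_\infty$, and
that $\nabla^2\vp(x_0)$ is negative definite. Then for small $\delta>0$
$$\limsup_{k\to\infty}\int_{B_\delta(x_0)}Q_ke^{2nu_k}dx\le\Lambda_1,$$
with equality if $x_0\notin S_\vp$.
\end{thm}

The proof of Theorem \ref{main} quotes only three classical linear facts, for
which see e.g.\ \cite{Mar0}. The first is that
$(-\D)^n\log\frac1{|x|}=\frac{\Lambda_1}2\delta_0$ in $\R^{2n}$. The other two concern
a function $H$ with $\D^nH=0$ in $B_R(x)$. Its average over $B_s(x)$, $0<s<R$, is a
polynomial in $s$ of degree at most $2n-2$ (Pizzetti's formula), and
$\|H\|_{C^j(B_{R/2}(x))}\le C(n,j,R)\|H\|_{L^1(B_R(x))}$ for every $j$.

The following classification is used only for \eqref{C1}, whose statement refers
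to spherical functions.

\begin{thmx}[\cite{Lin,Mar0,WX}]\label{C}
If $(-\D)^n\eta=(2n-1)!\,e^{2n\eta}$ in $\R^{2n}$, $e^{2n\eta}\in L^1(\R^{2n})$ and
$\eta(x)=o(|x|^2)$ as $|x|\to\infty$, then $\eta$ is spherical.
\end{thmx}

\section{Proof of Theorem \ref{main}}

We write $m:=2n\ge4$. Constants $c,C>0$ do not depend on $k$, and estimates are
meant for large $k$. Given $x_0\in\Omega$ and $0<\delta\le\frac14$ with
$\bar B_{2\delta}(x_0)\subset\Omega$, we set $B:=B_{2\delta}(x_0)$,
$B':=B_\delta(x_0)$ and
$$d\nu_k:=\frac2{\Lambda_1}Q_ke^{mu_k}\mathbf 1_B\,dx,\qquad
v_k(x):=\int\log\frac1{|x-y|}\,d\nu_k(y),\qquad h_k:=u_k-v_k .$$
In this normalization a total curvature $\Lambda_1$ corresponds to $\nu_k$-mass $2$.
The measures $\nu_k$ are positive and $\nu_k(B)\le C$. In $B$ we have $\D^nh_k=0$,
and $v_k\ge0$ because $B$ has diameter at most $1$.

We shall often use the following estimate, obtained by integrating the bound on
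the density. If $0<\rho\le1$ and $e^{u_k}\le A/\rho$ on $B\cap B_\rho(x)$, then
\begin{equation}\label{basic}
\int\log^+\frac\rho{|x-y|}\,d\nu_k(y)\le CA^m,\qquad\text{hence}\qquad
v_k(x)\le C\log\frac1\rho+CA^m .
\end{equation}

\begin{lem}\label{split}
The function $\vp$ extends to a smooth $n$-harmonic function on $\Omega$, and
$h_k/\beta_k\to\vp$ in $C^j_{\loc}(B)$ for every $j$.
\end{lem}

\begin{proof}
Put $H_k:=h_k/\beta_k$. By Fubini's theorem $v_k$ is bounded in $L^1(B)$, so
\eqref{conv} gives $H_k\to\vp$ in $L^1_{\loc}(B\cap\Omega_*)$. Also
$\int_BH_k^+dx\le C$, since $h_k\le u_k\le e^{mu_k}$.

Fix $x\in B\cap\Omega_*$. For $s<\dist(x,\partial B)$ the average of $H_k$ over
$B_s(x)$ is a polynomial in $s$ of degree at most $m-2$. These polynomials converge
at every small $s>0$, so their coefficients are bounded. As $|H_k|=2H_k^+-H_k$, the
sequence $(H_k)$ is bounded in $L^1(B_s(x))$ for every $s<\dist(x,\partial B)$.

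The set $\Omega_*$ is dense in $\Omega$, because $\vp\not\equiv0$ is analytic on the
connected set $\Omega\setminus S_1$. So the balls just considered cover $B$, and by
the interior estimates $(H_k)$ is precompact in every $C^j_{\loc}(B)$. All its
limits equal $\vp$ on the dense set $B\cap\Omega_*$, hence they coincide. Since
$x_0$ is arbitrary, the lemma follows.
\end{proof}

For a Lipschitz vector field $X$ on $\R^m$ we set
$$K_X(x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
This kernel is bounded by the Lipschitz constant of $X$.

\begin{lem}[Pohozaev identity]\label{poho}
Let $d\nu=f\,dx$ with $0\le f\in L^1\cap L^\infty(\R^m)$. Suppose that on an open
set $U$ the function $f$ is $C^1$ and satisfies
$$\nabla f(x)=mf(x)\Big(b(x)-\int\frac{x-y}{|x-y|^2}\,d\nu(y)\Big)$$
for a continuous field $b$. Then for every Lipschitz field $X$ with compact
support in $U$
\begin{equation}\label{P}
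\frac12\iint K_X\,d\nu\,d\nu=\int\Big(\frac1m\dv X+X\cdot b\Big)d\nu .
\end{equation}
\end{lem}

\begin{proof}
Since $\int\dv(fX)\,dx=0$, the right-hand side equals the absolutely convergent
integral $\iint\frac{X(x)\cdot(x-y)}{|x-y|^2}\,d\nu(y)\,d\nu(x)$. Exchange $x$ and
$y$ and take the mean of the two expressions.
\end{proof}

We call a sequence $(z_k)\subset\bar B'$ a \emph{peak} if its \emph{scale}
$r_k:=e^{-u_k(z_k)}$ tends to $0$ and, for every $R>0$,
$$e^{u_k}\le 2/r_k\quad\text{on }B_{Rr_k}(z_k)\quad\text{for large }k.$$

\begin{lem}\label{mass}
Let $(z_k)$ be a peak with $\beta_kr_k^2\to0$. Along a subsequence, the functions
$\eta_k(x):=u_k(z_k+r_kx)+\log r_k$ converge in $C^{m-1}_{\loc}(\R^m)$ to a function
$\eta$ with bounded gradient, and
\begin{equation}\label{two}
\lim_{R\to\infty}\lim_{k\to\infty}\nu_k(B_{Rr_k}(z_k))=2 .
\end{equation}
\end{lem}

\begin{proof}
Let $f_k\,dx$ be the image of $\nu_k$ under $y\mapsto(y-z_k)/r_k$. Then
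$\nabla\eta_k=p_k-F_k$, where
$$p_k(x):=r_k\nabla h_k(z_k+r_kx),\qquad
F_k(x):=\int\frac{x-y}{|x-y|^2}f_k(y)\,dy .$$
We have $\|f_k\|_{L^1}\le C$, and $\eta_k\le\log2$ on each fixed ball for large $k$.
So $f_k$, and with it $F_k$, is locally uniformly bounded. Lemma \ref{split} and
$\beta_kr_k^2\to0$ give $p_k-p_k(0)\to0$ in $C^j_{\loc}(\R^m)$ for every $j$. Since
$\eta_k(0)=0$, it follows that $p_k(0)\cdot x\le\eta_k(x)+C\le C$ for $|x|\le1$.
Thus $p_k(0)$ is bounded.

By the Arzel\`a--Ascoli theorem we may assume that $z_k\to z$, that $p_k$ tends to
a constant vector $b$, and that $\eta_k\to\eta$ locally uniformly. Then
$$f_k\to f:=\frac2{\Lambda_1}Q_0(z)e^{m\eta}\quad\text{locally uniformly},\qquad
0<f\in L^1\cap L^\infty(\R^m).$$
The kernel $x/|x|^2$ and its derivatives up to order $m-2$ are locally integrable
and vanish at infinity. Hence $F_k$ converges in $C^{m-2}_{\loc}$ to the bounded
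field $F(x):=\int\frac{x-y}{|x-y|^2}f(y)\,dy$. So $\eta_k\to\eta$ in
$C^{m-1}_{\loc}$ and $\nabla\eta=b-F$.

Lemma \ref{poho} therefore applies to $f$ with $U=\R^m$. Put $a:=\int f\,dx>0$, fix
$\chi\in C_c^\infty(\R^m)$ equal to $1$ near $0$, and let $R\to\infty$ in \eqref{P}
for two choices of $X$. The field $\chi(x/R)\,b$ has Lipschitz constant $O(1/R)$
and gives $0=|b|^2a$, so $b=0$. The field $\chi(x/R)\,x$ has Lipschitz constant
independent of $R$, with $K_X\to1$ and $\dv X\to m$ pointwise. Dominated convergence
gives $\frac12a^2=a$. Thus $a=2$, which is \eqref{two}.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{quant}}{the quantization}}

If $x\in S_1$, no subsequence of $(u_k)$ is bounded above near $x$, so
$S_1\subset S_\infty$. On $\Omega_*$ we have $u_k\to-\infty$ locally uniformly.
Hence $S_\infty\setminus S_\vp=S_1\setminus S_\vp$. This set is finite, and it
suffices to find the mass at each of its points.

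For the rest of Section 2 we fix $x_0\in S_1\setminus S_\vp$ and put
$\kappa:=-\vp(x_0)>0$. We take $\delta$ so small that $\bar B\cap S_1=\{x_0\}$ and
$\vp<-\frac34\kappa$ on $\bar B$. By \eqref{conv} and Lemma \ref{split}, for every
$s>0$ and large $k$,
\begin{equation}\label{out}
u_k\le-\tfrac34\kappa\beta_k\ \text{ on }\bar B\setminus B_s(x_0),\qquad
h_k\le-\tfrac34\kappa\beta_k\ \text{ on }\bar B'.
\end{equation}
In particular, points of $\bar B$ along which $u_k\to\infty$ converge to $x_0$. At a
peak, \eqref{basic} with $\rho=r_k$ gives
$0\le u_k(z_k)\le C\log\frac1{r_k}-\frac34\kappa\beta_k$, so that
\begin{equation}\label{beta}
\beta_k\le C\log\frac1{r_k}.
\end{equation}
Thus $\beta_kr_k^2\to0$, and Lemma \ref{mass} applies to every peak.

\begin{lem}\label{select}
Along a subsequence there are $N\ge1$ peaks $(z_{i,k})$, with scales $r_{i,k}$, such
that each satisfies \eqref{two},
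\begin{equation}\label{apart}
\frac{|z_{i,k}-z_{j,k}|}{r_{i,k}+r_{j,k}}\to\infty\quad\text{for }i\ne j,
\end{equation}
and
\begin{equation}\label{weak}
d_ke^{u_k}\le C\quad\text{on }\bar B,\qquad d_k(x):=\min_{1\le i\le N}|x-z_{i,k}|.
\end{equation}
\end{lem}

\begin{proof}
Maximum points of $u_k$ on $\bar B$ form a first peak. Suppose that $N$ peaks
satisfy \eqref{apart} but not \eqref{weak}. Let $z_k$ maximize $d_ke^{u_k}$ on
$\bar B$, and put $r_k:=e^{-u_k(z_k)}$. Along a subsequence $d_k(z_k)/r_k\to\infty$,
so $r_k\to0$ and $z_k\to x_0$. On the ball of radius $d_k(z_k)/2$ about $z_k$ we have
$d_k\ge d_k(z_k)/2$, and therefore $e^{u_k}\le2/r_k$. So $(z_k)$ is a peak, and
$|z_k-z_{i,k}|/r_k\to\infty$ for every $i$. Also $|z_k-z_{i,k}|/r_{i,k}\to\infty$,
because $d_ke^{u_k}\le2R$ on $B_{Rr_{i,k}}(z_{i,k})$. We have found $N+1$ peaks
satisfying \eqref{apart}.

At each step we pass to a subsequence on which \eqref{two} holds. Then
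\eqref{apart} gives $2N\le\limsup\nu_k(B)\le C$, so the process stops.
\end{proof}

By \eqref{two} we can fix $R_0$ such that
$\nu_k(B_{R_0r_{i,k}}(z_{i,k}))\ge\frac32$ for all $i$ and all large $k$. The next
lemma is the main step.

\begin{lem}\label{neck}
Let $x\in B'$, let $z=z_{i,k}$ be a peak nearest to $x$, and put $r:=r_{i,k}$ and
$d:=|x-z|$. If $d\ge2R_0r$, then for large $k$, uniformly in $x$,
$$e^{u_k(x)}\le Cr^{1/2}d^{-3/2}+e^{-\kappa\beta_k/2}.$$
\end{lem}

\begin{proof}
Since $z$ is a nearest peak, $d_k\ge d/2$ on $B_{d/2}(x)$. So by \eqref{weak} we
may apply \eqref{basic} at $x$ with $\rho=d/2$ and $A=C$.

If $d\ge1/\beta_k$, then \eqref{basic} and \eqref{out} give
$u_k(x)\le C\log\beta_k-\frac34\kappa\beta_k\le-\frac12\kappa\beta_k$.

If $d<1/\beta_k$, then $|h_k(x)-h_k(z)|\le C$ by Lemma \ref{split}, so
$$u_k(x)-u_k(z)\le C+\int\log\frac{|z-y|}{|x-y|}\,d\nu_k(y).$$
For $y\in B_{R_0r}(z)$ we have $|x-y|\ge d/2$, and the integrand is at most
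$\log(2R_0r/d)\le0$. This ball has mass at least $\frac32$. For all other $y$ we use
$$\log\frac{|z-y|}{|x-y|}\le\log\Big(1+\frac d{|x-y|}\Big)
\le\log3+\log^+\frac{d/2}{|x-y|},$$
and the last function has bounded integral by \eqref{basic}. Altogether
$$u_k(x)-u_k(z)\le\frac32\log\frac rd+C.$$
As $e^{u_k(z)}=1/r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{quant}]
For $R\ge2R_0$, Lemma \ref{neck} and \eqref{out} yield
\begin{align*}
\nu_k\Big(B\setminus\bigcup_{i=1}^NB_{Rr_{i,k}}(z_{i,k})\Big)
&\le C\sum_{i=1}^N\int_{|y|\ge Rr_{i,k}}\frac{r_{i,k}^{m/2}}{|y|^{3m/2}}\,dy+o(1)\\
&\le CR^{-m/2}+o(1).
\end{align*}
The removed balls are disjoint for large $k$ by \eqref{apart}. Letting $k\to\infty$
and then $R\to\infty$, we obtain $\nu_k(B)\to2N$ from \eqref{two}. That is,
$\int_BQ_ke^{mu_k}dx\to N\Lambda_1$. We do this in turn at the finitely many points
of $S_1\setminus S_\vp$. Since $u_k\to-\infty$ locally uniformly on the rest of
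$\Omega\setminus S_\vp$, this proves \eqref{quant}.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{height} and \eqref{vol}}{the height and volume estimates}}

Now let $(Q_k)$ be bounded in $C^1_{\loc}(\Omega)$. Then Lemma \ref{poho} applies to
$\nu_k$ with $U=B$ and
\begin{equation}\label{drift}
b=b_k:=\nabla h_k+\frac{\nabla Q_k}{mQ_k}=\beta_k\big(\nabla\vp+o(1)\big)
\quad\text{locally uniformly in }B.
\end{equation}

\begin{proof}[Proof of \eqref{height}]
Let $z=z_k$ be a maximum point of $u_k$ on $\bar B$. These points form a peak with
scale $r=e^{-M_k}$. It is enough to show that every subsequence has a further
subsequence satisfying \eqref{height}, so we may assume \eqref{two}. Dropping the
index $k$, set
$$L:=\log\frac\delta r=M_k+\log\delta,\qquad
w(y):=\min\Big\{L,\log^+\frac\delta{|y-z|}\Big\},\qquad V:=\int w\,d\nu_k .$$
On $B$ we have
$0\le\log\frac1{|y-z|}-w(y)\le\log\frac1\delta+\log^+\frac r{|y-z|}$, so
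$v_k(z)=V+O(1)$ by \eqref{basic}. We claim that $V/L\to2$. This gives
$$M_k=v_k(z)+h_k(z)=(2+o(1))M_k-(\kappa+o(1))\beta_k,$$
which is \eqref{height}.

For $R\ge1$ we have $w\ge L-\log R$ on $B_{Rr}(z)$. So \eqref{two} gives
$\liminf V/L\ge2$.

For the upper bound we use \eqref{P} with $X(y):=w(y)(y-z)$, which is supported in
$\bar B_{3\delta/2}(x_0)$. If $0<|x-z|\le|y-z|$, then
$$0\le w(x)-w(y)\le\log\frac{|y-z|}{|x-z|}\le\frac{|x-y|}{|x-z|}.$$
Writing $X(x)-X(y)=w(y)(x-y)+(w(x)-w(y))(x-z)$, we deduce
$$K_X(x,y)\ge w(y)-1\ge\frac{w(x)w(y)}L-1 .$$
The two outer terms are symmetric in $x$ and $y$, so the inequality between them
holds almost everywhere. Next, $\dv X\le mw$, because $w$ is radially
non-increasing. Finally $|X(y)|\le C|y-z|^{1/2}$, so $\int|X|\,d\nu_k\to0$ by
\eqref{out} and $z\to x_0$. Hence \eqref{P}, \eqref{drift} and \eqref{beta} give
$$\frac{V^2}{2L}\le V+C+o(\beta_k)=V+o(L).$$
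Dividing by $L$ we get $\limsup V/L\le2$, and the claim is proved.
\end{proof}

For \eqref{vol} we use a dilation. Let $\lambda_k:=\nu_k(B')$ and
$\ve_k:=\nu_k(B\setminus B')$, and let $\xi_k\in B'$ be the barycentre of
$\nu_k|_{B'}$. Fix $\psi\in C_c^\infty(B)$ with $\psi=1$ on $B'$. The fields
$X(x)=\psi(x)(x-\xi_k)$ are uniformly Lipschitz, with $K_X=1$ on $B'\times B'$ and
$\dv X=m$ on $B'$. Since $\int_{B'}(x-\xi_k)\,d\nu_k=0$, identity \eqref{P} becomes
\begin{equation}\label{dil}
\frac{\lambda_k}2(\lambda_k-2)
=\int_{B'}(x-\xi_k)\cdot\big(b_k(x)-\nabla h_k(\xi_k)\big)\,d\nu_k+O(\beta_k\ve_k).
\end{equation}
Neither \eqref{drift} nor \eqref{dil} uses that $x_0\in S_1\setminus S_\vp$.

\begin{proof}[Proof of \eqref{vol}]
Take $\delta$ so small that, in addition, $\nabla^2\vp$ is positive definite on
$\bar B$. Here $b_k=\nabla h_k$, and $\nabla^2h_k\ge c\beta_kI$ on $B'$ by Lemma
\ref{split}. So the integrand in \eqref{dil} is at least $c\beta_k|x-\xi_k|^2$.

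Put $r_k:=e^{-M_k}$. The density of $\nu_k$ is at most $Cr_k^{-m}$, so
$\nu_k(B_{\theta r_k}(\xi_k))\le\frac14$ for a small fixed $\theta>0$. On the other
hand $\lambda_k\ge\frac12$, because $x_0\in S_1$. Therefore
$$\int_{B'}|x-\xi_k|^2d\nu_k\ge\tfrac14\theta^2r_k^2 .$$
By \eqref{out}, $m\ge4$ and \eqref{height}, we have
$\ve_k\le Ce^{-3\kappa\beta_k}=o(r_k^2)$. As $\lambda_k\le C$, it follows from
\eqref{dil} and \eqref{height} that
$$\lambda_k-2\ge c\beta_kr_k^2\ge c'M_ke^{-2M_k}$$
for some $c'>0$. Multiplying by $\Lambda_1/2$ gives \eqref{vol}. The proof of
Theorem \ref{main} is complete.
\end{proof}

\section{Proof of Theorems \ref{profile} and \ref{one}}

The first assertion of Theorem \ref{profile} is contained in Lemma \ref{split}.

\begin{proof}[Proof of \eqref{C1}]
Let $x\in S_{sph}$. Passing to the limit in the rescaled equation shows that the
constant $c$ in the definition satisfies $Q_0(x)e^{-mc}=(m-1)!$. So every
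neighbourhood of $x$ carries total curvature at least $\Lambda_1-o(1)$. The number
of points of $S_{sph}$ in a compact set is therefore bounded, uniformly over all
subsequences. Passing to a subsequence can only enlarge $S_{sph}$. By a diagonal
argument we may thus assume that $S_{sph}$ is locally finite and that no further
subsequence enlarges it.

Fix $x_0\notin S_{sph}$ and $\delta$ with $\bar B\cap S_{sph}=\emptyset$, and put
$d(x):=\dist(x,\partial B')$. We claim that
\begin{equation}\label{sqrt}
d\,e^{u_k}\le C\sqrt{\beta_k}\quad\text{on }B'.
\end{equation}
Otherwise let $z_k$ maximize $d\,e^{u_k}$ on $\bar B'$ and put $r_k:=e^{-u_k(z_k)}$.
Along a subsequence $z_k\to z\in\bar B'$ and $d(z_k)/(r_k\sqrt{\beta_k})\to\infty$.
Then $\beta_kr_k^2\to0$, $d(z_k)/r_k\to\infty$, and $e^{u_k}\le2/r_k$ on
$B_{d(z_k)/2}(z_k)$. So Lemma \ref{mass} applies. The limit $\eta$ solves
$(-\D)^n\eta=Q_0(z)e^{m\eta}$, has finite volume, and grows at most linearly. By
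Theorem \ref{C} it is spherical up to an additive constant. Hence $z\in S_{sph}$, a
contradiction.

Let $x\in\bar B_{\delta/2}(x_0)$ and $\rho:=\beta_k^{-1/2}$. By \eqref{sqrt} we have
$e^{u_k}\le C/\rho$ on $B_\rho(x)$. So \eqref{basic} gives
$0\le v_k(x)\le C\log\beta_k$. For $j=1,2$, splitting the integral at $|x-y|=\rho$
gives
$$|\nabla^jv_k(x)|\le C\int\frac{d\nu_k(y)}{|x-y|^j}\le C\rho^{-j}\le C\beta_k .$$
Thus on $\bar B_{\delta/2}(x_0)$ the sequence $v_k/\beta_k$ is bounded in $C^2$ and
tends to $0$ uniformly. It therefore tends to $0$ in $C^{1,\alpha}$ for every
$\alpha<1$. Together with Lemma \ref{split} this proves \eqref{C1}.
\end{proof}

\begin{proof}[Proof of \eqref{crit}]
The points of $S_\vp$ are maxima of $\vp$. So let
$x_0\in S_\infty\setminus S_\vp=S_1\setminus S_\vp$, with $\delta$ as in \eqref{out}.
Take $X=\psi e$ in \eqref{P}, where $e\in\R^m$ is arbitrary. Since $K_X=0$ on
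$B'\times B'$ and $\dv X=0$ on $B'$, we get $\int_{B'}b_k\,d\nu_k=O(\beta_k\ve_k)$.
Dividing by $\beta_k$ and using \eqref{drift} and \eqref{out}, we find
$\lambda_k\nabla\vp(x_0)\to0$. As $\lambda_k\ge\frac12$, this gives
$\nabla\vp(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Choose $\delta$ so that $\nabla^2\vp$ is negative definite on $\bar B$ and
$\bar B\cap S_1\subset\{x_0\}$. By \eqref{crit} we have $\vp<\vp(x_0)\le0$ on
$\bar B\setminus\{x_0\}$, so \eqref{conv} gives $\ve_k\le Ce^{-c\beta_k}$. The
integrand in \eqref{dil} is at most
$$-c\beta_k|x-\xi_k|^2+C|x-\xi_k|\le C/\beta_k .$$
Hence $\limsup\lambda_k\le2$, which is the stated inequality. If $x_0\notin S_\vp$,
the reverse inequality follows from \eqref{quant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for
Liouville's equation in dimension four}, J. Eur. Math. Soc. \textbf{8} (2006),
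171--180.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential
Equations \textbf{16} (1991), 1223--1253.

\bibitem{DR} O. Druet, F. Robert, \emph{Bubbling phenomena for fourth-order
four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc.
\textbf{134} (2006), 897--908.

\bibitem{Hy} A. Hyder, \emph{Concentration phenomena to a higher order Liouville
equation}, arXiv:2001.08334 (2020).

\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of
$-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994),
1255--1270.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally
invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73}
(1998), 206--231.

\bibitem{MMM} A. Malchiodi, F. Malizia, L. Martinazzi, \emph{Quantization for
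Palais--Smale sequences of the Liouville functional on closed surfaces},
arXiv:2609.21851 (2026).

\bibitem{Mar0} L. Martinazzi, \emph{Classification of solutions to the higher order
Liouville's equation on $\R^{2m}$}, Math. Z. \textbf{263} (2009), 307--329.

\bibitem{Mar1} L. Martinazzi, \emph{Concentration-compactness phenomena in the
higher order Liouville's equation}, J. Funct. Anal. \textbf{256} (2009),
3743--3771.

\bibitem{Mar2} L. Martinazzi, \emph{Quantization for the prescribed $Q$-curvature
equation on open domains}, Commun. Contemp. Math. \textbf{13} (2011), 533--551;
arXiv:1003.4000.

\bibitem{OS} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to the
Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations
\textbf{17} (2003), 235--255.

\bibitem{Rob} F. Robert, \emph{Quantization effects for a fourth order equation of
exponential growth in dimension four}, Proc. Roy. Soc. Edinburgh Sect. A
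\textbf{137} (2007), 531--553; arXiv:math/0512148.

\bibitem{WX} J. Wei, X. Xu, \emph{Classification of solutions of higher order
conformally invariant equations}, Math. Ann. \textbf{313} (1999), 207--228.

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally
invariant equations}, J. Funct. Anal. \textbf{222} (2005), 1--28.

\end{thebibliography}

\end{document}
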